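\documentclass[10pt, reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Determinants of the 't Hooft operator and of the fractional Laplacian: integral representations, a Szeg\H{o} limit theorem, and exact constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

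\begin{document}

\begin{abstract}
We determine the constant term in the large-energy asymptotics of the spectral determinant of 't Hooft's meson operator, for all positive quark masses. In the case studied by Fateev, Lukyanov, and Zamolodchikov, this yields closed forms for two constants which they obtained numerically. We also evaluate the zeta-regularized determinant of the fractional Laplacian on an interval for every order $s>0$. Both results follow from a strong Szeg\H{o} limit theorem for a class of nonlocal operators. Its constant is computed from contour integrals which solve first-order analytic difference equations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
A spectral determinant is an entire function whose zeros are the eigenvalues of an operator. Its rate of growth is governed by the high eigenvalues, but the constant factor in its asymptotics depends on the whole spectrum. For ordinary differential operators, this constant can be extracted from an initial value problem \cite{BFK}. No such tool is available for nonlocal operators, of which we consider two basic examples.

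The first is 't Hooft's operator $H$ on $L^2(0,1)$, whose eigenvalues are the squared meson masses in two-dimensional large-$N$ QCD \cite{tH}. It is defined by the closure of the form
\begin{equation}\label{form}
\int_0^1\Big(\frac{1+\alpha_1}{x}+\frac{1+\alpha_2}{1-x}\Big)|\varphi(x)|^2dx+\frac12\int_0^1\!\!\int_0^1\frac{|\varphi(x)-\varphi(y)|^2}{(x-y)^2}dx\,dy,\qquad \varphi\in C_c^\infty(0,1),
\end{equation}
where $1+\alpha_1>0$ and $1+\alpha_2>0$ are proportional to the squared quark masses. For $\alpha_1=\alpha_2=0$, Fateev, Lukyanov, and Zamolodchikov \cite{FLZ} introduced the determinants
\begin{equation}\label{Dpm}
D_+(\lambda)=\prod_{n\ge0}\Big(1-\frac{\lambda}{\lambda_{2n}}\Big)e^{\lambda/\lambda_{2n}},\qquad
D_-(\lambda)=e^{2\lambda}\prod_{n\ge0}\Big(1-\frac{\lambda}{\lambda_{2n+1}}\Big)e^{\lambda/\lambda_{2n+1}},
\end{equation}
where $2\pi^2\lambda_{2n}$ and $2\pi^2\lambda_{2n+1}$ are the eigenvalues in the sectors which are even and odd under $x\to1-x$. From a Baxter equation they derived a formal expansion with leading term
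\begin{equation}\label{FLZasym}
D_\pm(\lambda)\sim d_\pm\,(8\pi e^{\gamma-2})^{\lambda}(-\lambda)^{\lambda-\frac18\pm\frac14},\qquad\lambda\to-\infty,
\end{equation}
where $\gamma$ is Euler's constant. Their method gives the ratio $d_-/d_+$, but it leaves the product $d_+d_-$ undetermined, and they computed $d_\pm$ numerically. The method was extended to general masses in \cite{LM,ALM}. The conjectural identities on which it rests have recently been established in \cite{BGKT}, see also \cite{LSS}. These identities concern the logarithmic derivatives and the ratio of the determinants. To our knowledge, the constant in the product has not been evaluated for any choice of the masses.

The second example is the fractional Laplacian $(-\Delta)^s$ on an interval, with zero exterior condition. Its eigenvalue asymptotics have been studied in \cite{KKMS,Kw,Zh}. Its zeta-regularized determinant is known when $s$ is an integer \cite{BFK,FL}, and we are not aware of an evaluation for any other $s$.

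In this paper we solve both problems. We prove \eqref{FLZasym} with
\begin{equation}\label{dpm}
d_+=2^{-\frac{13}{24}}\pi^{\frac18}e^{-X/2},\qquad d_-=2^{-\frac1{24}}\pi^{-\frac78}e^{-X/2},\qquad X:=3\zeta'(-1)+\frac{7\zeta(3)}{8\pi^2},
\end{equation}
where $\zeta$ is Riemann's zeta function (Theorem \ref{thmFLZ}). This gives $d_+=0.963178\ldots$ and $d_-=0.433582\ldots$, in agreement with the numerical values of \cite{FLZ}. For arbitrary $\alpha_1,\alpha_2>-1$, we obtain the asymptotics of the full determinant up to and including the constant term (Theorem \ref{thmH}). For the interval $(0,L)$ and every $s>0$, we show that
\begin{equation}\label{detfrac}
{\det}_\zeta(-\Delta)^s=L^{s^2}\,\frac{G(1+s)^2}{G(1+2s)}\,
\exp\bigg[-\frac12\int_0^\infty\Big(\frac{\tanh(sy/2)}{\sinh^2(y/2)}-\frac{2s}{y}\Big)\frac{dy}{y}\bigg],
\end{equation}
where $G$ is Barnes' function (Theorem \ref{thmfrac}). The ratio of $G$-functions is the Fisher--Hartwig constant familiar from Toeplitz determinants \cite{BS}.

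In the variable $u=\log\frac{x}{1-x}$, both eigenvalue problems take the form $(g(D)+\beta T)\varphi=\mu\omega\varphi$. Here $g(D)$ is a Fourier multiplier, $T$ is a hyperbolic tangent, and $\omega$ is an exponentially decaying weight. Our main general result, Theorem \ref{thmSzego}, compares the determinant of such a problem with its phase space approximation. Their difference tends to an explicit bilinear form in $\log(g-\beta)$ and $\log(g+\beta)$, which resembles the constant in the strong Szeg\H{o} theorem \cite{BS}.

The proof examines the resolvent one frequency at a time. At each frequency, the correction to the phase space approximation comes from three transition regions, each of which is described by a first-order difference equation with an imaginary shift. For the 't Hooft operator, equations of this type appear in \cite{BSW,FLZ,LM,ALM}, and solving them by an integral is classical, see for example \cite{R}. A bound on the correction which is uniform in the spectral parameter then allows us to add up the frequencies, with no unknown constant of integration left over.

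\subsection{Organization of the paper}
Section \ref{Phisec} is devoted to the function $\Phi$, which describes a transition region. The correction $q$ at a fixed frequency is studied in Section \ref{qsec}, and the limit theorems are proved in Section \ref{Zsec}. They are applied to the fractional Laplacian in Section \ref{fracsec} and to the 't Hooft operator in Section \ref{Hsec}. Some open questions are listed in Section \ref{persec}. The appendix contains the classical formulas that we use.

\subsection{Standing assumption}
We write $\br k=1+|k|$, $D=-i\,d/du$, $\hat f(\kappa)=\int f e^{-i\kappa u}du$, and $\br{f,h}=\int\bar fh\,du$. Integrals without limits are over $\R$.

\begin{assumption}[Restrictions on the symbol]\label{ass}
Let $p>0$. The function $g$ is even, positive on $\R$, and holomorphic in a strip $|\im k|<\delta_0$, where it satisfies
\[
\re g(k)\ge c\br k^p,\qquad |g^{(j)}(k)|\le C\br k^{p-j},\quad j=0,1,2.
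\]
The parameter $\beta\in\R$ satisfies $|\beta|<\min_\R g$.
\end{assumption}

We set
\[
\omega(u)=\big(2\cosh\tfrac u2\big)^{-2p},\qquad T(u)=\tanh\tfrac{pu}2,\qquad A=g(D)+\beta T,\qquad g_1=g-\beta,\qquad g_2=g+\beta.
\]
We fix $0<\delta<\min(1,p,\delta_0)/6$ so small that $\re g_j(k)\ge c\br k^p$ for $|\im k|\le2\delta$. The positive constants $c,C,C_n$ may change from line to line. They never depend on the parameters $k,\tau,m$ introduced below.

\section{The function $\Phi$}\label{Phisec}

\subsection{Definition and integral representation}
We call $\cG$ \emph{admissible} if it is holomorphic near the strip $|\im\kappa|\le2\delta$, is positive on $\R$, and satisfies $\cG(0)=1$ together with
\[
\re\cG(\kappa)>0,\qquad C^{-1}\br\kappa^{-p}\le|\cG(\kappa)|\le C\br\kappa^p,\qquad|\im\kappa|\le2\delta.
\]
The bounds in this section depend on the admissible functions only through $C$. Let
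\[
\cN f(k)=\frac{\pi}{4p^2}\int\frac{f(k+t)+f(k-t)-2f(k)}{\sinh^2(\pi t/p)}\,dt.
\]
Given admissible $\cG_1,\cG_2$, put $\Lambda=\log\cG_1-\log\cG_2$. Then $\Lambda(0)=0$ and $|\Lambda(\kappa)|\le C\log(2+|\kappa|)$. Define
\[
S(\kappa)=\frac{i}{2p}\int\Lambda(t)\Big(\coth\frac{\pi(t-\kappa)}p-\coth\frac{\pi t}p\Big)dt,\qquad-p<\im\kappa<0.
\]

\begin{lemma}\label{lemS}
The function $S$ extends holomorphically to $-p-\delta\le\im\kappa\le\delta$, where $|\re S(\kappa)|\le C\log(2+|\kappa|)$. Moreover, $S(0)=0$, $\im S'(0)=\cN\Lambda(0)$, and
\begin{equation}\label{diffS}
S(\kappa)-S(\kappa-ip)=\Lambda(\kappa),\qquad|\im\kappa|\le\delta.
\end{equation}
\end{lemma}

\begin{proof}
Moving the contour to $\im t=\pm2\delta$ gives the extension. It also shows that
\[
S'(\kappa)=\frac{i\pi}{2p^2}\int\frac{\Lambda(t)\,dt}{\sinh^2(\pi(t-\kappa)/p)}
\]
is bounded by $C\log(2+|\kappa|)$. For real $x$, the Plemelj formulas give $S(x)=\Lambda(x)/2+iY(x)$ and $S(x-ip)=-\Lambda(x)/2+iY(x)$, where $Y(x)$ is a real principal value integral with $Y(0)=0$. This proves \eqref{diffS} and $S(0)=0$. Integrating $S'$ vertically from the real axis gives the bound on $\re S$. In the formula for $S'(0)$, the contour passes above a simple pole at $t=0$ with real residue. Hence $\im S'(0)$ comes from the principal value alone and equals $\cN\Lambda(0)$.
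\end{proof}

By Lemma \ref{lemS}, $e^{S}$ grows at most polynomially. We may therefore define
\begin{equation}\label{defPhi}
\Phi(u)=\Phi[\cG_1,\cG_2](u)=\frac1{2ip}\int_{\R-i\delta}\frac{e^{i\kappa u+S(\kappa)}}{\cG_1(\kappa)\sinh(\pi\kappa/p)}\,d\kappa.
\end{equation}
For $\cG_1=\cG_2=1$, this is the function $\Phi_0(u)=e^{pu}/(1+e^{pu})$.

\subsection{Difference equation}
In Fourier space, the following equation is a first-order difference equation with step $ip$.

\begin{proposition}\label{propPhi}
The function $\Phi$ satisfies
\begin{equation}\label{eqPhi}
\cG_1(D)\Phi=e^{pu}\,\cG_2(D)(1-\Phi),\qquad\re\int(\Phi-\Phi_0)\,du=\cN\Lambda(0).
\end{equation}
For every admissible $\cG$, every $n\ge0$, and all $u\in\R$,
\begin{equation}\label{decayPhi}
|\partial_u^n\cG(D)\Phi|\le C_ne^{\delta u},\qquad|\partial_u^n\cG(D)(1-\Phi)|\le C_ne^{-\delta u}.
\end{equation}
If $\cG_2=1$, then also $|1-\Phi|\le C/(1+e^{pu})$.
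\end{proposition}

\begin{proof}
Moving the contour across the pole at $\kappa=0$ shows that $\Phi-1$ is given by the integral \eqref{defPhi} taken over $\R+i\delta$. The operator $\cG(D)$ multiplies the integrands by $\cG(\kappa)$, and \eqref{decayPhi} follows. By \eqref{diffS},
\[
e^{pu}\cG_2(D)(1-\Phi)=\frac1{2ip}\int_{\R+i\delta}\frac{e^{i(\kappa-ip)u+S(\kappa-ip)}}{\sinh(\pi(\kappa-ip)/p)}\,d\kappa.
\]
We take $\kappa-ip$ as the new variable and move the contour to $\R-i\delta$. No pole is crossed, and the result is $\cG_1(D)\Phi$.

The Fourier transform of $\Phi-\Phi_0$ is $\pi(e^S/\cG_1-1)/(ip\sinh(\pi\kappa/p))$. Its value at $\kappa=0$ is $(S'(0)-\cG_1'(0))/i$, whose real part is $\im S'(0)$. This proves \eqref{eqPhi}. Finally, $\Phi$ and $\cG_1(D)\Phi$ are bounded by \eqref{decayPhi}, and $1-\Phi=e^{-pu}\cG_1(D)\Phi$ if $\cG_2=1$.
\end{proof}

\section{The function $q$}\label{qsec}
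This section concerns the resolvent of $A+m\omega$ applied to a plane wave of frequency $k$.

\subsection{Definition and uniform bound}
For $k\in\R$ and $\tau,m\ge0$, put
\[
a=g(k)+\tau,\qquad b=\frac\beta a,\qquad M=\frac ma,\qquad\cG(\kappa)=\frac{g(k+\kappa)+\tau}{a},\qquad V=bT+M\omega,
\]
and
\[
\cL=\cG(D)+V=a^{-1}e^{-iku}(A+\tau+m\omega)e^{iku},\qquad R=\cL^{-1},\qquad\psi_\cl=\frac1{1+V}.
\]
By Assumption \ref{ass}, $|b|$ stays away from $1$, $a$ is comparable to $\br k^p+\tau$, and $\cG$ is admissible uniformly in $(k,\tau)$. Furthermore,
\begin{equation}\label{lower}
\cL\ge c\br D^{-p},\qquad\cL\ge c/a+M\omega.
\end{equation}
The iterated commutators of $\cL$ with $u$ and $\partial_u$ are $\cL$-bounded, so $R$ preserves the Schwartz space.

We call $\chi$ a \emph{trial function} if $\chi-\psi_\cl$ is a Schwartz function. Since $\psi_\cl'$ is Schwartz, so is the \emph{residual} $\rho=1-\cL\chi$. Hence $\psi=\chi+R\rho$ is the unique trial function with $\cL\psi=1$. We define
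\[
q(k,\tau,m)=\frac1a\re\int(\psi-\psi_\cl)\,du,\qquad\tilde q(k,\tau,m)=\frac1a\int e^{2iku}(\psi-\psi_\cl)\,du.
\]
The second function is needed only to separate the even and odd sectors.

For any trial function $\chi$, we have $\int R\rho\,du=\br{\cL\psi,R\rho}=\br{\psi,\rho}$, that is,
\begin{equation}\label{trial}
\int(\psi-\chi)\,du=\br{\chi,\rho}+\br{\rho,R\rho}.
\end{equation}
As $g$ is even, the antiunitary map $Jf=e^{-2iku}\bar f$ commutes with $\cL$. Therefore $\cL J\psi=e^{-2iku}$, and in the same way
\begin{equation}\label{trial2}
\int e^{2iku}(\psi-\chi)\,du=\br{J\chi,\rho}+\br{J\rho,R\rho},\qquad|\br{J\rho,R\rho}|\le\br{\rho,R\rho}.
\end{equation}

\begin{lemma}\label{lembound}
For all $k\in\R$ and $\tau,m\ge0$,
\begin{equation}\label{bound}
|q|+|\tilde q|\le\frac{C\br k^{p-2}}{(\br k^p+\tau)^2}.
\end{equation}
The right-hand side is integrable over $(k,\tau)\in\R\times(0,\infty)$.
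\end{lemma}

\begin{proof}
For $j\ge1$ we have $|V^{(j)}|\le C_j(T'+M\omega)$. Hence, for $n\ge1$,
\[
|\psi_\cl^{(n)}|\le C_n\Big(T'+\frac{M\omega}{(1+M\omega)^2}\Big).
\]
Since $\omega$ is comparable to $e^{-p|u|}$, it follows that
\begin{equation}\label{L1}
\|\psi_\cl^{(n)}\|_{L^1}\le C_n,\qquad n\ge1.
\end{equation}
Let $\eta=\br k^p/(\br k^p+\tau)$. Assumption \ref{ass} and Taylor's formula give, for $|\im\kappa|\le\delta$,
\[
\cG(\kappa)=1+\cG'(0)\kappa+\kappa^2E(\kappa),\qquad|\cG'(0)|\le C\eta\br k^{-1},\qquad|E(\kappa)|\le C\eta\br k^{-2}\br\kappa^C.
\]
The residual of $\chi=\psi_\cl$ is
\[
\rho=-\cG'(0)D\psi_\cl-E(D)D^2\psi_\cl.
\]
By \eqref{L1}, the Fourier transform of $\psi_\cl'$ is bounded by $C_n\br\kappa^{-n}$ for every $n$. Thus \eqref{lower} yields $\br{\rho,R\rho}\le C\eta^2\br k^{-2}$.

For large $n$, a contour shift bounds the inverse Fourier transform of $E(\kappa)(1+\kappa^2)^{-n}$ by $C\eta\br k^{-2}e^{-\delta|u|}$. Together with \eqref{L1}, this gives $\|E(D)D^2\psi_\cl\|_{L^1}\le C\eta\br k^{-2}$.

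It remains to consider the first term of $\rho$. Its contribution to $\br{\psi_\cl,\rho}$ is purely imaginary. Its contribution to $\br{J\psi_\cl,\rho}$ is $\frac i2\cG'(0)\int e^{2iku}(\psi_\cl^2)'du$, which is $O(\eta\br k^{-2})$ by \eqref{L1} and an integration by parts. Now \eqref{trial} and \eqref{trial2} give \eqref{bound}. The $\tau$-integral of the bound is $C\br k^{-2}$.
\end{proof}

\subsection{Values at $m=0$ and $m=\infty$}
For $j=1,2$, let
\[
a_j=g_j(k)+\tau,\qquad\ell_{j,\tau}=\log(g_j+\tau),\qquad\cG_j(\kappa)=\frac{g_j(k+\kappa)+\tau}{a_j}.
\]
The $\cG_j$ are admissible uniformly in $(k,\tau)$. Moreover, $\cG-b=a_1\cG_1/a$ and $\cG+b=a_2\cG_2/a$. Put $\theta=\delta/(2p)$.

\begin{proposition}\label{propq}
We have
\begin{equation}\label{q0}
q(k,\tau,0)=\Big(\frac1{a_2}-\frac1{a_1}\Big)\big(\cN\ell_{1,\tau}(k)-\cN\ell_{2,\tau}(k)\big).
\end{equation}
For $m\ge a$,
\begin{align}\label{qinf}
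q(k,\tau,m)&=-\frac{\cN\ell_{1,\tau}(k)}{a_1}-\frac{\cN\ell_{2,\tau}(k)}{a_2}+O(m^{-\theta}),\\ \label{qtinf}
\tilde q(k,\tau,m)&=m^{-2ik/p}Q_1(k,\tau)+m^{2ik/p}Q_2(k,\tau)+O(m^{-\theta}),
\end{align}
where $Q_1,Q_2$ are bounded and the error terms are uniform in $(k,\tau)$.
\end{proposition}

\begin{proof}
Let $m=0$. After multiplication by $1+e^{pu}$, the equation $\cL\psi=1$ reads
\[
(\cG(D)-b)\psi-1+e^{pu}\big((\cG(D)+b)\psi-1\big)=0.
\]
By Proposition \ref{propPhi}, it is solved by the trial function
\[
\psi(u)=\frac a{a_1}+\Big(\frac a{a_2}-\frac a{a_1}\Big)\Phi[\cG_1,\cG_2](u+u_0),\qquad e^{pu_0}=\frac{a_2}{a_1}.
\]
The same expression with $\Phi_0$ in place of $\Phi$ equals $\psi_\cl$. Thus \eqref{q0} follows from \eqref{eqPhi}.

Now let $m\ge a$, so that $M\ge1$. Define $V_1=-b+Me^{pu}$, $V_2=b+Me^{-pu}$, $e^{pu_j}=m/a_j$, and
\[
\psi_1(u)=\frac a{a_1}\big(1-\Phi[\cG_1,1](u_1+u)\big),\qquad
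\psi_2(u)=\frac a{a_2}\big(1-\Phi[\cG_2(-\,\cdot),1](u_2-u)\big).
\]
Let $\psi_{j,\cl}=1/(1+V_j)$. Proposition \ref{propPhi} shows that
\begin{equation}\label{edge}
(\cG(D)+V_j)\psi_j=1,\qquad|\psi_j|\le C\psi_{j,\cl},\qquad\frac1a\re\int(\psi_j-\psi_{j,\cl})\,du=-\frac{\cN\ell_{j,\tau}(k)}{a_j}.
\end{equation}
We use the trial function $\chi=\psi_1+\psi_2$. Since $\omega\le e^{-p|u|}$, it satisfies $|\chi|\le C/(1+M\omega)$.

For $u\le0$, write its residual as $\rho=(V_1-V)\psi_1-\cL\psi_2$. On this half-line,
\[
|V_1-V|\le Ce^{pu}(1+Me^u),\qquad\psi_{1,\cl}\le\frac C{1+Me^{pu}},\qquad\psi_{2,\cl}\le\frac{Ce^{pu}}M,\qquad|\cG(D)\psi_2|\le Ce^{\delta u}.
\]
The last bound follows from \eqref{decayPhi} and $u_2\ge-C$. These estimates, and their mirror images for $u\ge0$, give
\[
|\rho|\le Ce^{-\delta|u|},\qquad|\psi_{1,\cl}+\psi_{2,\cl}-\psi_\cl|\le\frac{Ce^{-\delta|u|}}{1+M\omega}+\frac{Ce^{-p|u|}}{M}.
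\]
Using $1+M\omega\ge(M\omega)^\theta$ and $p\theta<\delta$, we obtain
\begin{equation}\label{glue}
\int|\chi\rho|\,du+\int|\psi_{1,\cl}+\psi_{2,\cl}-\psi_\cl|\,du\le CM^{-\theta}\le Cam^{-\theta}.
\end{equation}
Similarly, the second inequality in \eqref{lower} gives
\[
\br{\rho,R\rho}\le a\int\frac{|\rho|^2du}{c+m\omega}\le Cam^{-\theta}.
\]
Equation \eqref{qinf} now follows from \eqref{trial} and \eqref{edge}. In the same way, \eqref{trial2} gives
\[
\tilde q=\frac1a\sum_{j=1}^2\int e^{2iku}(\psi_j-\psi_{j,\cl})\,du+O(m^{-\theta}).
\]
The functions $\psi_j-\psi_{j,\cl}$ are bounded in $L^1$, and they depend on $m$ only through the translations by $u_j$. This proves \eqref{qtinf}.
\end{proof}

\section{The function $Z$}\label{Zsec}

\subsection{Definition and integral representation}
Let $N=\lfloor1/p\rfloor+1$, and let
\[
K_\tau=\omega^{1/2}(A+\tau)^{-1}\omega^{1/2},\qquad K=K_0.
\]
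Since $A\ge c\br D^p$ and $Np>1$, the operator $K_\tau$ lies in the Schatten class $\mathfrak S_N$, see \cite[Theorem 4.1]{Si}. The eigenvalues of $K$ are the numbers $1/\mu_n$, where $\mu_n$ are the eigenvalues of $A\varphi=\mu\omega\varphi$. With $h(x)=\log(1+x)+\sum_{j=1}^{N-1}(-x)^j/j$, define
\[
Z(m)=\log{\det}_N(1+mK)=\sum_nh\Big(\frac m{\mu_n}\Big),\qquad
Z_\cl(m)=\frac1{2\pi}\iint h\Big(\frac{m\,\omega(u)}{g(k)+\beta T(u)}\Big)du\,dk.
\]

\begin{proposition}\label{propZ}
There is a polynomial $P$ of degree at most $N-1$, with $P(0)=0$, such that
\begin{equation}\label{repZ}
Z(m)=Z_\cl(m)+P(m)-\frac1{2\pi}\int_0^\infty\!\!\int\big(q(k,\tau,m)-q(k,\tau,0)\big)dk\,d\tau,\qquad m\ge0.
\end{equation}
If $p=1$, then $P=0$.
\end{proposition}

\begin{proof}
Let $\psi^0$ be the function $\psi$ for $m=0$, and put $v=v_{k,\tau}=a^{-1}\omega^{1/2}e^{iku}\psi^0$. We have $(A+\tau)(a^{-1}e^{iku}\psi^0)=e^{iku}$. Hence the Fourier transform of $(A+\tau)^{-1}\omega^{1/2}f$ at $k$ equals $\br{v,f}$. This holds for Schwartz functions $f$ by duality, and then almost everywhere for $f\in L^2$ by continuity. By Plancherel's theorem, every bounded operator $Y\ge0$ satisfies
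\begin{equation}\label{planch}
\big\|(A+\tau)^{-1}\omega^{1/2}Y^{1/2}\big\|_{\mathfrak S_2}^2=\frac1{2\pi}\int\br{v,Yv}\,dk.
\end{equation}
The map $\tau\mapsto K_\tau$ is $C^1$ in $\mathfrak S_N$, has derivative $-\omega^{1/2}(A+\tau)^{-2}\omega^{1/2}$, and tends to zero as $\tau\to\infty$. The function
\[
h'(x)=\frac1{1+x}-\sum_{j=0}^{N-2}(-x)^j=\frac{(-x)^{N-1}}{1+x}
\]
has constant sign on $x\ge0$. We integrate the $\tau$-derivative of $\tr h(mK_\tau)$ and use \eqref{planch}. Treating $Z_\cl$ in the same way, with $\varkappa=\omega/(a+\beta T)$, we find
\begin{equation}\label{Zint}
Z=\frac1{2\pi}\int_0^\infty\!\!\int m\br{v,h'(mK_\tau)v}\,dk\,d\tau,\qquad
Z_\cl=\frac1{2\pi}\int_0^\infty\!\!\iint\frac{m\,h'(m\varkappa)\,\omega}{(a+\beta T)^2}\,du\,dk\,d\tau.
\end{equation}
Both integrals converge absolutely.

Next we apply \eqref{trial} with $\chi=\psi^0$, whose residual is $-M\omega\psi^0$. Since $\omega^{1/2}(A+\tau+m\omega)^{-1}\omega^{1/2}=K_\tau(1+mK_\tau)^{-1}$, we obtain
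\begin{equation}\label{psidiff}
\frac1a\int(\psi-\psi^0)\,du=-m\br{v,(1+mK_\tau)^{-1}v}.
\end{equation}
The corresponding change of $\psi_\cl$ is explicit, and therefore
\[
q(k,\tau,m)-q(k,\tau,0)=-m\br{v,(1+mK_\tau)^{-1}v}+\int\frac{m\,\omega\,du}{(a+\beta T)^2(1+m\varkappa)}.
\]
Consequently, the difference of the two $(k,\tau)$-integrands in \eqref{Zint} equals
\[
-\big(q(k,\tau,m)-q(k,\tau,0)\big)+\sum_{j=1}^{N-1}(-m)^jP_j(k,\tau),\qquad
P_j=\br{v,K_\tau^{j-1}v}-\int\frac{\varkappa^{j-1}\omega\,du}{(a+\beta T)^2}.
\]
By Lemma \ref{lembound}, the sum over $j$ is integrable in $(k,\tau)$ for every $m>0$. Hence each $P_j$ is integrable, and \eqref{repZ} follows.

If $p=1$, then $N=2$ and $T'=2\omega$. For $\beta=0$ we have $\psi^0=1$, so $P_1=0$. For $\beta\ne0$, differentiate $(\cG(D)+bT)\psi^0=1$ and pair the result with $\psi^0$. This gives
\[
-b\int T'|\psi^0|^2du=\int(\psi^0)'du=\frac1{1+b}-\frac1{1-b}=-b\int\frac{T'\,du}{(1+bT)^2},
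\]
and again $P_1=0$.
\end{proof}

\subsection{Szeg\H{o} limit}
Define the bilinear form
\[
\cB(f_1,f_2)=\frac1{8p^2}\iint\frac{(f_1(k)-f_1(k'))(f_2(k)-f_2(k'))}{\sinh^2(\pi(k-k')/p)}\,dk\,dk'.
\]

\begin{theorem}[Strong Szeg\H{o} limit]\label{thmSzego}
Suppose that Assumption \ref{ass} holds. There is an $\epsilon>0$ such that
\[
Z(m)=Z_\cl(m)+P(m)+\cB(\log g_1,\log g_2)+O(m^{-\epsilon}),\qquad m\to\infty.
\]
\end{theorem}

\begin{proof}
Let $q(k,\tau,\infty)$ denote the main term in \eqref{qinf}. It also obeys \eqref{bound}. Let $W=m^{\epsilon'}$ with $0<\epsilon'<1$.

On the region $\br k^p+\tau\le W$, which has measure $O(W^{1+1/p})$, we use \eqref{qinf}. The integral of the bound \eqref{bound} over the complement is at most
\[
C\int\frac{\br k^{p-2}dk}{\max(W,\br k^p)}\le CW^{-\theta}\int\br k^{p\theta-2}dk\le CW^{-\theta}.
\]
If $\epsilon'$ is small, we may therefore replace $q(k,\tau,m)$ by $q(k,\tau,\infty)$ in \eqref{repZ}, with an error $O(m^{-\epsilon})$.

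Since $1/a_j=\partial_\tau\ell_{j,\tau}(k)$, Proposition \ref{propq} gives
\[
q(k,\tau,0)-q(k,\tau,\infty)=\partial_\tau\ell_{2,\tau}\,\cN\ell_{1,\tau}+\partial_\tau\ell_{1,\tau}\,\cN\ell_{2,\tau}.
\]
We have $\ell_{j,\tau}'=O(\br k^{-1})$ and $\ell_{j,\tau}''=O(\br k^{-2})$, uniformly in $\tau$. For $f=\partial_\tau\ell_{i,\tau}=O(\br k^{-p})$, the translation $k\to k+t$ in the definition of $\cN$ is thus legitimate, and it gives
\[
\int f\,\cN\ell_{j,\tau}\,dk=-2\pi\cB(f,\ell_{j,\tau}).
\]
It follows that
\[
\frac1{2\pi}\int_0^\infty\!\!\int\big(q(k,\tau,0)-q(k,\tau,\infty)\big)dk\,d\tau=-\int_0^\infty\partial_\tau\cB(\ell_{1,\tau},\ell_{2,\tau})\,d\tau.
\]
By dominated convergence, $\cB(\ell_{1,\tau},\ell_{2,\tau})\to0$ as $\tau\to\infty$. Hence the right-hand side equals $\cB(\log g_1,\log g_2)$.
\end{proof}

\subsection{The zeta function}
For $\re z>1/p$, let
\[
\zeta_A(z)=\sum_n\mu_n^{-z},\qquad\zeta_\cl(z)=\frac1{2\pi}\iint\Big(\frac{\omega(u)}{g(k)+\beta T(u)}\Big)^zdu\,dk.
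\]

\begin{theorem}[From $Z$ to the zeta function]\label{thmzeta}
The series $\zeta_A(z)$ converges for $\re z>1/p$. The difference $\zeta_A-\zeta_\cl$ extends holomorphically to $\re z>-\epsilon$, and
\[
\zeta_A(z)-\zeta_\cl(z)=\cB(\log g_1,\log g_2)\,z+O(z^2),\qquad z\to0.
\]
\end{theorem}

\begin{proof}
For $N-1<\re z<N$, we have $\int_0^\infty x^{-z-1}h(x)dx=\pi/(z\sin\pi z)$. Since $h$ has constant sign,
\begin{equation}\label{Mellin}
\int_0^\infty m^{-z-1}Z(m)\,dm=\frac{\pi\zeta_A(z)}{z\sin\pi z},\qquad\frac1p<z<N,
\end{equation}
and likewise for $Z_\cl$ and $\zeta_\cl$. The left-hand side is finite by Theorem \ref{thmSzego}, so the series converges and \eqref{Mellin} extends to $1/p<\re z<N$.

We have $Z-Z_\cl=O(m^N)$ as $m\to0$. By Theorem \ref{thmSzego}, the Mellin transform of $Z-Z_\cl$ therefore continues to $-\epsilon<\re z<N$, with at most simple poles at $0,1,\dots,N-1$. The residue at $0$ is $\cB(\log g_1,\log g_2)$. Multiplication by $z\sin(\pi z)/\pi$ completes the proof.
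\end{proof}

\subsection{Even and odd sectors}
If $\beta=0$, then $K$ commutes with the reflection $\Pi f(u)=f(-u)$. Let $Z_\pm$ be the parts of the sum $Z$ which correspond to $\Pi=\pm1$.

\begin{theorem}[Ratio of the two sectors]\label{thmratio}
If $\beta=0$ and $p=1$, then
\[
Z_+(m)-Z_-(m)=-\frac m{2\pi}\int\frac{\hat\omega(2k)}{g(k)}\,dk+\frac12\log\frac{m}{4g(0)}+o(1),\qquad m\to\infty.
\]
\end{theorem}

\begin{proof}
Here $\psi^0=1$ and $\br{\Pi v,v}=\hat\omega(2k)/a^2$. Applying \eqref{planch} in each sector, we obtain
\[
Z_+-Z_-=\frac1{2\pi}\int_0^\infty\!\!\int\Big(m\br{\Pi v,(1+mK_\tau)^{-1}v}-\frac{m\,\hat\omega(2k)}{a^2}\Big)dk\,d\tau.
\]
The second term gives the part which is linear in $m$. We use \eqref{trial2} with $\chi=1$ and compute as in \eqref{psidiff}:
\[
m\br{\Pi v,(1+mK_\tau)^{-1}v}=\frac1a\int e^{2iku}(1-\psi)\,du=\frac{\Xi_M(k)}a-\tilde q,\qquad
\Xi_M(k):=\int\frac{e^{2iku}M\omega}{1+M\omega}\,du.
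\]
The integral of $\tilde q$ tends to zero by \eqref{bound}, \eqref{qtinf}, and the Riemann--Lebesgue lemma. The integral of $\Xi_M/a$ contributes
\[
\frac1{2\pi}\int dk\int e^{2iku}\log\Big(1+\frac{m\omega}{g(k)}\Big)du
=\frac12\log\Big(1+\frac{m\omega(0)}{g(0)}\Big)-\frac1{2\pi}\int dk\int_{\log g(0)}^{\log g(k)}\Xi_{me^{-t}}(k)\,dt,
\]
where we have used Fourier inversion for the term with $g(k)$ replaced by $g(0)$.

By \eqref{L1}, $|\Xi_M(k)|\le C_n|k|^{-1}\br k^{-n}$ for every $n$. Also $|\log g(k)-\log g(0)|\le C|k|$. By \eqref{glue}, as $M\to\infty$,
\[
\Xi_M(k)=\int e^{2iku}(1-\psi_{1,\cl}-\psi_{2,\cl})\,du+o(1)=\frac{2\pi\sin(2k\log M)}{\sinh2\pi k}+o(1).
\]
Hence the last double integral tends to zero, by dominated convergence and the Riemann--Lebesgue lemma. Since $\omega(0)=1/4$, the theorem follows.
\end{proof}

\section{First application: The fractional Laplacian}\label{fracsec}
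For $s>0$, the operator $(-\Delta)^s$ on $(0,L)$ is defined by the closure of the form $\frac1{2\pi}\int|\xi|^{2s}|\hat\varphi(\xi)|^2d\xi$ on $C_c^\infty(0,L)$. Let $\zeta_s$ be its spectral zeta function, and let ${\det}_\zeta(-\Delta)^s=e^{-\zeta_s'(0)}$.

\begin{theorem}[Determinant of the fractional Laplacian]\label{thmfrac}
For all $s,L>0$, the function $\zeta_s$ continues meromorphically to a half-plane $\re z>-\epsilon$ and is regular at $z=0$. Moreover, $\zeta_s(0)=-s/2$, and \eqref{detfrac} holds.
\end{theorem}

\begin{proof}
The eigenvalues are proportional to $L^{-2s}$, so it is enough to consider $L=1$.

\emph{Step 1: Reduction to Assumption \ref{ass}.} Let $x=e^u/(1+e^u)$ and $w=x(1-x)=(2\cosh\frac u2)^{-2}$. Write $\varphi(x)=w^{s-1/2}f(u)$ with $f\in C_c^\infty(\R)$. Then $\|\varphi\|^2=\int w^{2s}|f|^2du$. We claim that
\begin{equation}\label{gs}
\frac1{2\pi}\int|\xi|^{2s}|\hat\varphi|^2d\xi=\br{f,g(D)f},\qquad g(k)=\frac{\Gamma(s+\frac12+ik)\Gamma(s+\frac12-ik)}{\Gamma(\frac12+ik)\Gamma(\frac12-ik)}.
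\end{equation}
This is the classical M\"obius covariance of $(-\Delta)^s$. For fixed $f$, both sides are analytic in $\re s>-1/2$, so we may assume $-1/2<s<0$. The multiplier $|\xi|^{2s}$ then has the kernel $-\pi^{-1}\Gamma(1+2s)\sin(\pi s)|x-x'|^{-1-2s}$. Since $x-x'=2\sqrt{ww'}\sinh\frac{u-u'}2$, the claim follows from \eqref{A2} and the reflection formula.

By Stirling's formula, $g$ satisfies Assumption \ref{ass} with $p=2s$ and $\beta=0$. Since $\omega=w^{2s}$, we have $\zeta_s=\zeta_A$.

\emph{Step 2: The constant $\cB$.} Let $\ell=\log g$. The series for the digamma function shows that $\ell'\in L^2$ has the Fourier transform $-2\pi i\operatorname{sgn}(y)F(|y|)$, where
\[
F(y)=\frac{1-e^{-sy}}{2\sinh(y/2)}.
\]
By Plancherel's theorem and \eqref{A1},
\begin{equation}\label{Bfrac}
\cB(\ell,\ell)=\int_0^\infty\Big(\coth sy-\frac1{sy}\Big)F(y)^2\frac{dy}y.
\end{equation}

\emph{Step 3: The function $\zeta_\cl$.} With $B$ denoting Euler's beta function,
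\[
\zeta_\cl(z)=\frac{B(2sz,2sz)}{2\pi}\int g^{-z}dk,\qquad B(2sz,2sz)=\frac{1+O(z^2)}{sz}.
\]
We compare $g$ with $g_*=(k^2+s^2/4)^s$. For $\ell_*=\log g_*$, the analog of $F$ is $F_*(y)=se^{-sy/2}$. We have
\[
\int g_*^{-z}dk=\Big(\frac s2\Big)^{1-2sz}\frac{\sqrt\pi\,\Gamma(sz-\frac12)}{\Gamma(sz)}=-\pi s^2z\big(1+2sz(1-\log s)+O(z^2)\big).
\]
Since $\ell-\ell_*=O(k^{-2})$, the integral $\int(g^{-z}-g_*^{-z})dk$ is holomorphic for $\re z>-1/(2s)$. This gives the continuation of $\zeta_\cl$.

The Fourier transform of $\ell-\ell_*$ is $-2\pi(F-F_*)(|y|)/|y|$, which vanishes at $y=0$. Hence $\int(\ell-\ell_*)dk=0$, and $\ell-\ell_*$ has a primitive which is $O(1/k)$. An integration by parts and Plancherel's theorem yield
\[
\int(\ell^2-\ell_*^2)\,dk=4\pi\int_0^\infty(F^2-F_*^2)\frac{dy}{y^2}.
\]
Expanding $g^{-z}-g_*^{-z}$ to second order in $z$, we conclude that
\[
\zeta_\cl(z)=-\frac s2+z\Big(s^2(\log s-1)+\frac1s\int_0^\infty(F^2-s^2e^{-sy})\frac{dy}{y^2}\Big)+O(z^2).
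\]

\emph{Step 4: Evaluation.} Theorem \ref{thmzeta} and \eqref{Bfrac} give $\zeta_s(0)=-s/2$ and
\[
\zeta_s'(0)=s^2(\log s-1)+\int_0^\infty\Big(F^2\coth sy-\frac{se^{-sy}}y\Big)\frac{dy}y.
\]
We insert the elementary identities
\[
F^2\coth sy=\frac{\tanh(sy/2)}{2\sinh^2(y/2)}-F^2,\qquad\int_0^\infty\Big(\frac{1-e^{-sy}}y-se^{-y}\Big)\frac{dy}y=s-s\log s,
\]
and find
\[
\zeta_s'(0)=\frac12\int_0^\infty\Big(\frac{\tanh(sy/2)}{\sinh^2(y/2)}-\frac{2s}y\Big)\frac{dy}y-\int_0^\infty(F^2-s^2e^{-y})\frac{dy}y.
\]
By \eqref{A3}, the last integral equals $2\log G(1+s)-\log G(1+2s)$.
\end{proof}

\begin{remark}\upshape
For $s=1$ and $s=2$, formulas \eqref{detfrac} and \eqref{A4} give the known values $2L$ and $\frac23L^4$. For $s=1/2$, we substitute $y=4t$ and use
\[
\frac{\tanh t}{\sinh^22t}=\frac1{2\sinh2t}-\frac{\sinh t}{4\cosh^3t}.
\]
By \eqref{A4}, the exponent in \eqref{detfrac} is then $\frac14\log2+\frac{7\zeta(3)}{8\pi^2}$. Since $G(3/2)^2=2^{1/12}\pi^{1/2}e^{3\zeta'(-1)}$, we obtain
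\begin{equation}\label{Cauchy}
{\det}_\zeta(-\Delta)^{1/2}=2^{1/3}\pi^{1/2}e^XL^{1/4},
\end{equation}
with $X$ as in \eqref{dpm}.
\end{remark}

\section{Second application: The 't Hooft operator}\label{Hsec}

\subsection{Arbitrary quark masses}
Let $\alpha_1,\alpha_2>-1$, and put $\alpha=(\alpha_1+\alpha_2)/2$ and $L_j(t)=\log(\alpha_j+t\coth t)$. Define
\begin{align*}
c_1&=-3+\int_0^\infty\Big(\frac{L_2-L_1}{\alpha_2-\alpha_1}-\frac{\mathbf 1_{t>1}}t\Big)dt,\\
c_2&=-\frac1{\pi^2}\int_0^\infty\Big(L_1+L_2-2\log t-\frac{2\alpha\mathbf 1_{t>1}}t\Big)dt,\\
c_3&=\frac1{\pi^2}\int_0^\infty\Big(L_1L_2-\log^2t-\frac{2\alpha\mathbf 1_{t>1}\log t}t\Big)dt
+\frac1{8\pi^2}\iint\frac{(L_1(t)-L_1(t'))(L_2(t)-L_2(t'))}{\sinh^2(t-t')}\,dt\,dt'.
\end{align*}
For $\alpha_1=\alpha_2$, the difference quotient in $c_1$ stands for $1/(\alpha+t\coth t)$.

\begin{theorem}[Determinant of the 't Hooft operator]\label{thmH}
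For all $\alpha_1,\alpha_2>-1$, there is an $\epsilon>0$ such that, as $m\to\infty$,
\begin{equation}\label{asymH}
\log{\det}_2(1+mH^{-1})=-\frac m{\pi^2}(\log m+c_1)-\frac\alpha{\pi^2}\log^2m+c_2\log m+c_3+O(m^{-\epsilon}).
\end{equation}
The spectral zeta function of $H$ continues meromorphically to $\re z>-\epsilon$, and
\begin{equation}\label{zetaH}
\zeta_H(z)=-\frac{2\alpha}{\pi^2z}+c_2+\Big(c_3+\frac\alpha3\Big)z+O(z^2),\qquad z\to0.
\end{equation}
\end{theorem}

\begin{proof}
Let $x=e^u/(1+e^u)$. Then $dx=x(1-x)du$ and $dx\,dx'/(x-x')^2=du\,du'/(4\sinh^2\frac{u-u'}2)$. By \eqref{A1}, the form \eqref{form} becomes $\br{\varphi,A\varphi}$ with
\[
p=1,\qquad g(k)=\alpha+\pi k\coth\pi k,\qquad\beta=\frac{\alpha_2-\alpha_1}2,\qquad\omega=x(1-x),\qquad T=2x-1.
\]
Assumption \ref{ass} holds because $\min g=1+\alpha>|\beta|$. The $\mu_n$ are the eigenvalues of $H$, and $P=0$ by Proposition \ref{propZ}. The double integral in $c_3$ is $\cB(\log g_1,\log g_2)$. By Theorems \ref{thmSzego} and \ref{thmzeta}, it only remains to analyze $\zeta_\cl$ and $Z_\cl$.

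With $f(t)=\alpha+t\coth t$, we have
\[
\pi^2\zeta_\cl(z)=\int_0^\infty\mathcal F(z,t)\,dt,\qquad\mathcal F=f^{-z}I(z,\beta/f),\qquad
I(z,b)=\int_0^1\frac{(x(1-x))^{z-1}dx}{(1+b(2x-1))^z}.
\]
Write $B=B(z,z)$. Subtracting from $(1+b(2x-1))^{-z}$ its linear interpolant at $x=0$ and $x=1$ continues $I$ to $\re z>-1$. It also shows that
\[
I(z,b)=B+O\big((1+|z|)^2(1+|B|)b^2\big),\qquad-\tfrac14\le\re z\le2,
\]
uniformly for $|b|\le|\beta|/(1+\alpha)$. Hence
\begin{equation}\label{contcl}
\pi^2\zeta_\cl(z)=\int_0^1\mathcal F\,dt+\int_1^\infty\Big(\mathcal F-Bt^{-z}\Big(1-\frac{z\alpha}t\Big)\Big)dt+B\Big(\frac1{z-1}-\alpha\Big).
\end{equation}
This continues $\zeta_\cl$ to the strip $-\frac14\le\re z\le2$. The only possible poles are $z=0$ and $z=1$, and the growth in $\im z$ is polynomial.

At $z=1$, we have $\mathcal F=(L_2-L_1)/(\alpha_2-\alpha_1)$ and $B=1-2(z-1)+O((z-1)^2)$. Thus
\[
\pi^2\zeta_\cl(z)=\frac1{z-1}+c_1+1+O(z-1).
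\]

To expand at $z=0$, we use the binomial series, which gives
\[
I(z,b)=B\sum_{n\ge0}\frac{(z)_{2n}(\frac12)_n}{(2n)!\,(z+\frac12)_n}b^{2n}.
\]
For $n\ge1$, the coefficient of $b^{2n}$ in the sum is $\frac z{2n}(1-z\sigma_n+O(z^2))$, where $\sigma_n=\sum_{j=1}^{2n-1}(-1)^{j-1}/j$. Moreover,
\[
\sum_{n\ge1}\frac{\sigma_nb^{2n}}n=-\log(1+b)\log(1-b),\qquad B=\frac2z-\frac{\pi^2z}3+O(z^2).
\]
Since $L_1=\log(f-\beta)$ and $L_2=\log(f+\beta)$, it follows that
\[
\mathcal F(z,t)=\frac2z-(L_1+L_2)+z\Big(L_1L_2-\frac{\pi^2}3\Big)+O(z^2).
\]
We substitute this in \eqref{contcl} and write $1/(z-1)=-\int_0^1t^{-z}dt$. The result is the right-hand side of \eqref{zetaH}, without the double integral in $c_3$. Theorem \ref{thmzeta} supplies that term and proves \eqref{zetaH}.

Finally, Mellin inversion gives
\[
Z_\cl(m)=\frac1{2\pi i}\int_{\re z=3/2}\frac{\pi m^z\zeta_\cl(z)}{z\sin\pi z}\,dz.
\]
We move the contour to $\re z=-1/4$, where the integral is $O(m^{-1/4})$. The residue at $z=1$ is $-\pi^{-2}m(\log m+c_1)$. In the residue at $z=0$, the term $\alpha/3$ cancels against the product of $-2\alpha/(\pi^2z)$ with the second term of $\pi z/\sin\pi z=1+\pi^2z^2/6+\cdots$. Theorem \ref{thmSzego} now gives \eqref{asymH}.
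\end{proof}

\subsection{The constants of Fateev, Lukyanov, and Zamolodchikov}

\begin{theorem}[The constants $d_\pm$]\label{thmFLZ}
For $\alpha_1=\alpha_2=0$, the determinants \eqref{Dpm} satisfy \eqref{FLZasym}, with $d_\pm$ given by \eqref{dpm}.
\end{theorem}

\begin{proof}
Let $m=-2\pi^2\lambda$, so that $\log D_+=Z_+(m)$ and $\log D_-=Z_-(m)-m/\pi^2$.

Comparison with \eqref{gs} shows that $H=\pi(-\Delta)^{1/2}$ on $(0,1)$, and hence $\zeta_H(z)=\pi^{-z}\zeta_{1/2}(z)$. By \eqref{zetaH}, Theorem \ref{thmfrac}, and \eqref{Cauchy},
\[
c_2=-\tfrac14,\qquad e^{c_3}=2^{-1/3}\pi^{-1/4}e^{-X}.
\]
By \eqref{A5}, $c_1=\gamma+\log(4/\pi)-3$. Thus \eqref{asymH} becomes
\[
D_+D_-\sim2^{-7/12}\pi^{-3/4}e^{-X}\,(8\pi e^{\gamma-2})^{2\lambda}(-\lambda)^{2\lambda-\frac14}.
\]
On the other hand, $\hat\omega(k)=\pi k/\sinh\pi k$, so that $\hat\omega(2k)/g(k)=1/\cosh^2\pi k$. This function has integral $2/\pi$, and Theorem \ref{thmratio} gives
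\[
\frac{D_+}{D_-}\sim\frac{\sqrt m}2=\frac\pi{\sqrt2}\,(-\lambda)^{1/2},
\]
which is the ratio found formally in \cite{FLZ}. Since $D_\pm>0$ for $\lambda<0$, the two relations imply \eqref{FLZasym} with \eqref{dpm}.
\end{proof}

\section{Perspectives}\label{persec}

\subsection{Unequal masses}
For $\alpha_1\ne\alpha_2$, the spectrum still splits into two families, although there is no reflection symmetry \cite{ALM}. Theorem \ref{thmH} covers the product of the two determinants. We have treated their ratio only for equal masses.

\subsection{Outlook}
Theorem \ref{thmSzego} uses no special structure of the symbol $g$, so it may apply to other Bethe--Salpeter equations with a linear confining potential. It would also be of interest to find the analog of \eqref{detfrac} for a ball in higher dimension. This would require a version of Lemma \ref{lembound} for the radial problems which is uniform in the angular momentum.

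\appendix

\section{Some classical integrals}
For $p>0$ and $y\in\R$,
\begin{equation}\label{A1}
\int\frac{1-\cos ty}{\sinh^2(\pi t/p)}\,dt=\frac{2p}\pi\Big(\frac{py}2\coth\frac{py}2-1\Big).
\end{equation}
For $-1/2<s<0$ and $k\in\R$, Euler's beta integral gives
\begin{equation}\label{A2}
\int\frac{e^{iku}du}{|2\sinh(u/2)|^{1+2s}}=\frac2\pi\,\Gamma(-2s)\cos(\pi s)\cosh(\pi k)\,\big|\Gamma(s+\tfrac12+ik)\big|^2.
\end{equation}
For $z>-1$, Barnes' function has the representation
\begin{equation}\label{A3}
\log G(1+z)=\frac z2\log2\pi+\int_0^\infty\Big(\frac{1-e^{-zy}}{4\sinh^2(y/2)}+\frac{z^2}2e^{-y}-\frac zy\Big)\frac{dy}y.
\end{equation}
We also use the evaluations
\begin{equation}\label{A4}
\int_0^\infty\Big(\frac1{\sinh y}-\frac1y\Big)\frac{dy}y=-\log2,\qquad\int_0^\infty\frac{\sinh t}{t\cosh^3t}\,dt=\frac{7\zeta(3)}{\pi^2},
\end{equation}
and
\begin{equation}\label{A5}
\int_0^\infty\big(\tanh t-\mathbf 1_{t>1}\big)\frac{dt}t=\gamma+\log\frac4\pi.
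\end{equation}

\end{document}
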